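\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\medskip\noindent\emph{Proof ---}\ }{\hfill\textbf{Q.E.D.}\medskip}
\newenvironment{assumption}[2]{\par\medskip\noindent #1 --- #2\par\nopagebreak\noindent\itshape}{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\Man}[1]{\mathbf M^{#1}}
\newcommand{\BCL}{\mathbf{BCL}}
\newcommand{\DM}{D^+_{\M}}
\newcommand{\HBCL}{$(\mathbf H_{\mathbf{BCL}})$}
\newcommand{\HSF}{$(\mathbf H_{\mathbf{BA-SF}})$}
\newcommand{\HG}{$(\mathbf H_{\G})$}
\newcommand{\TC}{\textup{\textbf{(TC)}}}
\newcommand{\NC}{\textup{\textbf{(NC)}}}
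\newcommand{\TCB}{\textup{\textbf{(TC-BCL)}}}
\newcommand{\NCB}{\textup{\textbf{(NC-BCL)}}}

\title{A Short PDE Proof of the Comparison Result\\ for Stratified Hamilton-Jacobi-Bellman Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} \emph{We give a short, self-contained proof of the comparison result of Barles and Chasseigne for Hamilton-Jacobi-Bellman Equations with discontinuities of any codimension. No assumption is added to theirs, and no trajectory or dynamic programming principle is used. The main step is a truncation which turns a Lipschitz strict subsolution into a classical one near a given stratum. The local part of the argument also applies to quasi-convex Hamiltonians.}

\medskip
\noindent\textbf{AMS Class. No:} 35F21, 49L25, 35B51.

\section*{Introduction}

\noindent\textsc{Stratified problems}

\smallskip\noindent
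When a Hamiltonian is discontinuous in the state variable, Ishii's viscosity inequalities do not in general determine a unique solution. If the discontinuities lie on submanifolds forming a stratification, uniqueness is restored by a tangential subsolution inequality on each stratum. This idea is due to Bressan and Hong \cite{BH}. Barnard and Wolenski \cite{BW} studied the associated invariance problems, and Jerhaoui and Zidani \cite{JZ} proved a comparison result for a related formulation by nonsmooth analysis.

Barles and Chasseigne compared semicontinuous sub and supersolutions in \cite{BC15}, and then in a wider setting in their book \cite{BC}. The central result of the book, \cite[Theorem 19.4.1]{BC}, says that regular stratified subsolutions lie below supersolutions, under tangential continuity and normal controllability assumptions. The strata may move in time and form cusps, and the initial condition is itself a stratified equation. This is the result proved here, as Theorem~\ref{thm:main}.

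\medskip
\noindent\textsc{The known proofs}

\smallskip\noindent
The proof in \cite{BC} is an induction on the dimension of the strata, starting from the classical comparison theorem. At each stage the subsolution is regularized tangentially, by sup-convolution and then by mollification. Three results from control theory do the rest:
\begin{enumerate}
\item[$(i)$] a super-dynamic programming principle, obtained from approximating control problems (Lemma 3.4.2);
\item[$(ii)$] a sub-dynamic programming principle, obtained from penalized control problems, for which obstacle problems have to be included in the induction (Theorem 4.2.1);
\item[$(iii)$] the ``Magical Lemma'', which examines whether optimal trajectories leave the stratum or keep returning to it (Lemma 4.3.1).
\end{enumerate}

For junctions and boundaries of codimension one, pde proofs are available: see Imbert and Monneau \cite{IM}, Barles, Briani, Chasseigne and Imbert \cite{BBCI}, Lions and Souganidis \cite{LS}, and Forcadel, Imbert and Monneau \cite{FIM}. For general stratifications, finding a pde proof is one of the open problems at the end of \cite{BC}, and we know of no earlier solution. The recent preprint \cite{Oh} concerns a different notion of solution, without tangential inequalities.

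\medskip
\noindent\textsc{The idea of the present proof}

\smallskip\noindent
Take $\F(x,p)=|p|-l(x)$ on $\R$, with $l(0)=1/2$ and $l=2$ elsewhere. The function $u(x)=x$ is a strict stratified subsolution, but $\F(0,u'(0))>0$, so testing a supersolution with $u$ at $0$ gives nothing. Now let $\theta$ be uniformly close to the identity and constant near $0$, with $0\le\theta'\le1$. Then $\theta(u)$ is close to $u$ and satisfies $\F<0$ everywhere. The general case is similar.

\begin{center}
\begin{minipage}{0.85\textwidth}
\textsc{Key point ---} \emph{The trace on a stratum of a Lipschitz strict subsolution $u$ is locally close to that of a classical strict subsolution $\phi$. The function
$$w=\phi+\theta(u-\phi)$$
is close to $u$, is a strict subsolution by convexity, and has the same gradient as $\phi$ near the stratum. Hence it can be used there as a test-function for the supersolution.}
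\end{minipage}
\end{center}

This replaces $(i)$, $(ii)$ and $(iii)$. We also need neither the classical comparison theorem, nor the stability of viscosity subsolutions under mollification, nor the continuity of the tangential Hamiltonians. The only outside facts used are Rademacher's theorem, the separation of convex sets, and the description of superdifferentials by $C^1$ test-functions.

From \cite{BC} we keep the induction, the tangential sup-convolution and the elementary reductions, all of which are proved again below. The function $\phi$ is built with McShane's extension formula \cite{McS}. The truncation is a familiar device for Sobolev functions which vanish on a boundary, see \cite[Theorem 9.17]{Br}. Approximation by smooth subsolutions is also a theme of the duality approach to optimal control, see Vinter \cite{V}.

\medskip
\noindent\textsc{Overview of the content}

\smallskip\noindent
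Section~\ref{sec:frame} recalls the assumptions and definitions, and Section~\ref{sec:tools} contains the tools. The local comparison result is proved in Section~\ref{sec:local} and the global one in Section~\ref{sec:global}.

\section{Stratified solutions}\label{sec:frame}

\subsection{Stratifications and regular functions}

A \emph{stratification} $\M$ of an open set $\OO\subset\R^n$ is here a partition $\OO=\Man0\cup\dots\cup\Man n$, where $\Man k$ is an embedded $k$-dimensional $C^1$-submanifold, possibly empty. We call the $\Man k$ the strata, and we write $T_X$ for the tangent space at $X$ to the stratum containing $X$.

A \emph{flat chart} at $\bar X\in\Man k$ is a $C^1$-diffeomorphism from a neighborhood of $\bar X$ onto an open ball $B$ centered at $0$, which sends $\bar X$ to $0$ and is such that, in the new coordinates $(y,z)\in\R^k\times\R^{n-k}$,
\begin{enumerate}
\item[$(a)$] $\Man k\cap B=\{z=0\}\cap B$, and $B$ meets no $\Man j$ with $j<k$;
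\item[$(b)$] two points of $B$ with the same $z$ belong to the same stratum.
\end{enumerate}
By $(b)$, the space $T_{(y,z)}$ does not depend on $y$ and contains $\R^k\times\{0\}$. In a chart, dynamics $b=(b_y,b_z)$ are transported as vectors and gradients $p=(p_y,p_z)$ as covectors. We keep the same names for the transported objects and shrink $B$ when convenient. The open ball of center $0$ and radius $\rho$ is denoted by $B_\rho$.

The tangentially flattenable stratifications of \cite[Section 2.3]{BC} have a flat chart at every point. Their other properties, such as $C^{1,1}$ regularity, will not be used.

\begin{definition}\emph{--- Regular functions.}\\
An upper semicontinuous (u.s.c.) function $u$ on an open set $U\subset\OO$ is regular if, for all $k<n$ and $X\in\Man k\cap U$,
$$u(X)=\limsup_{X'\to X,\ X'\notin\Man k}u(X')\;,$$
and if, when $k=n-1$, this holds from each of the two local sides of $\Man k$.
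\end{definition}

Continuous functions are regular. Adding a continuous function, or multiplying by a positive continuous function, preserves regularity.

\subsection{Assumptions and definitions}

For $X=(x,t)\in\R^N\times[0,T_f]$ we are given a set $\BCL(X)$ of triples $(b,c,l)$, where $b=(b^x,b^t)\in\R^N\times\R$ and $c,l\in\R$. We put
$$\BCL_{init}(x):=\big\{(b^x,c,l):\ ((b^x,0),c,l)\in\BCL(x,0)\big\}\;.$$

\begin{assumption}{\HBCL}{Assumptions on the set-valued map.}
The map $\BCL$ is upper semicontinuous, with compact convex values. There are $M,K,\underline c>0$ such that all its elements satisfy
$$|b|,|c|,|l|\le M\;,\quad -1\le b^t\le0\;,\quad c-Kb^t\ge0\;,\quad \max(-b^t,c,l)\ge\underline c\;.$$
Each $\BCL(X)$ has an element with $b^t=-1$, and each $\BCL_{init}(x)$ has one with $c\ge\underline c$.
\end{assumption}

The next two conditions are read in a flat chart.

\begin{assumption}{\TCB}{Tangential Continuity.}
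There are a constant $C_1$ and a modulus $m_1$ such that, if $(y,z),(y',z)\in B$ and $(b,c,l)\in\BCL(y,z)$, some $(b',c',l')\in\BCL(y',z)$ satisfies
$$|b-b'|\le C_1|y-y'|\;,\qquad |c-c'|+|l-l'|\le m_1(|y-y'|)\;.$$
\end{assumption}

\begin{assumption}{\NCB}{Normal Controllability.}
There is $\delta_0>0$ such that, for every $X\in B$, the set $\{b_z:\ (b,c,l)\in\BCL(X)\}$ contains all the vectors of $\R^{n-k}$ of norm at most $\delta_0$.
\end{assumption}

\begin{assumption}{\HSF}{The stratified framework.}
Assumption \HBCL\ holds. There is a stratification $\M$ of $\R^N\times(0,T_f)$ such that every point has a flat chart in which $\BCL$ satisfies \TCB\ and \NCB. The same is true for $\BCL_{init}$ and a stratification $\M_0=(\Man k_0)_k$ of $\R^N$.
\end{assumption}

The Hamiltonian, and the tangential Hamiltonians for $X\in\Man k$, are
$$\F(X,r,p):=\max_{(b,c,l)\in\BCL(X)}\{-b\cdot p+cr-l\}\;,\qquad
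\F^k(X,r,p):=\max_{\substack{(b,c,l)\in\BCL(X)\\ b\in T_X}}\{-b\cdot p+cr-l\}\;.$$
The same formulas with $\BCL_{init}$ and $\M_0$ define $\F_{init}$ and $\F^k_{init}$. We write $Du=(D_xu,u_t)$, and a lower star denotes the lower semicontinuous (l.s.c.) envelope.

Test-functions are of class $C^1$. As usual, the definitions apply to a locally bounded function through its envelopes, so we may take subsolutions u.s.c.\ and supersolutions l.s.c.

\begin{definition}\label{def:sol}\emph{--- Stratified sub and supersolutions.}
\begin{enumerate}
\item A function $v$ on $\R^N\times[0,T_f)$ is a supersolution if $\F(X,v(X),D\varphi(X))\ge0$ whenever $v-\varphi$ has a local minimum at $X$ relative to $\R^N\times[0,T_f)$.
\item A function $u$ on $\R^N\times[0,T_f)$ is a weak subsolution if, for every $k$, we have $\F^k(X,u(X),D\varphi(X))\le0$ whenever the restriction of $u-\varphi$ to $\Man k$ has a local maximum at $X$, and if $u(\cdot,0)$ has the same property for $\F^k_{init}$ and $\Man k_0$. It is regular if $u$ is regular for $\M$ and $u(\cdot,0)$ is regular for $\M_0$.
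\item A strong subsolution is a weak subsolution such that, in the viscosity sense, $u$ satisfies $\F_*\le0$ in $\R^N\times(0,T_f)$ and $u(\cdot,0)$ satisfies $(\F_{init})_*\le0$ in $\R^N$.
\end{enumerate}
\end{definition}

\section{PDE tools}\label{sec:tools}

In order to treat $\F$ and $\F_{init}$ together, we consider a stratified open set $\OO\subset\R^n$ and a function $\G:\OO\times\R\times\R^n\to\R$. In this section and the next, $\G$ satisfies the following assumption.

\begin{assumption}{\HG}{Assumptions on the Hamiltonian.}
The function $\G$ is u.s.c., nondecreasing in $r$, and Lipschitz in $(r,p)$ locally uniformly in $X$. It is quasi-convex in $p$, that is, the sets $\{p:\ \G(X,r,p)\le a\}$ are convex. Every point has a flat chart in which, for every $R>0$, there are a constant $C>0$ and a modulus $m$ such that, for $|r|\le R$,
\begin{align}
&|\G((y,z),r,p)-\G((y',z),r,p)|\le C|y-y'|\,|p|+m(|y-y'|)\;,\tag*{\TC}\\
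&\G(X,r,p)\le1\ \Longrightarrow\ |p|\le C(1+|p_y|)\;.\tag*{\NC}
\end{align}
\end{assumption}

From now on, ``the chart'' at a point means a chart given by \HG.

\subsection{Tangential inequalities in terms of the full Hamiltonian}

For a hyperplane, formula \eqref{eq:dual} below is in \cite[Lemma 9.2.1]{BC}.

\begin{lemma}\label{lem:dual}\emph{--- The Bellman Hamiltonians.}\\
Assume \HSF\ and that $c\ge0$ for all the elements of $\BCL$. Then $\F$ satisfies \HG\ in $\R^N\times(0,T_f)$ and, for $X\in\Man k$,
\begin{equation}\label{eq:dual}
\F^k(X,r,p)=\inf_{q\in T_X^\perp}\F(X,r,p+q)\;.
\end{equation}
The same holds for $\F_{init}$ in $\R^N$.
\end{lemma}

\begin{proof}
Since $\BCL$ is bounded with closed graph, $\F$ is u.s.c. It is convex and Lipschitz in $(r,p)$, and nondecreasing in $r$. Property \TC\ follows from \TCB, with $m=(R+1)m_1$. Choosing $b_z=-\delta_0p_z/|p_z|$ when $p_z\neq0$, we get $\F\ge\delta_0|p_z|-C'(1+R+|p_y|)$ for some constant $C'$, whence \NC.

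In \eqref{eq:dual}, the inequality $\le$ is clear. Conversely, let $a>\F^k(X,r,p)$ and let $\pi$ be the orthogonal projection on $T_X^\perp$. The compact convex set
$$S:=\{(\pi b,\,-b\cdot p+cr-l):\ (b,c,l)\in\BCL(X)\}\subset T_X^\perp\times\R$$
does not meet $\{0\}\times[a,+\infty)$. By strict separation, there is $(q,\lambda)\in T_X^\perp\times\R$ such that $-q\cdot\beta+\lambda s<\lambda a$ for all $(\beta,s)\in S$. By \NCB, $S$ contains a point $(0,s_0)$, and $s_0<a$, so $\lambda>0$. Dividing by $\lambda$ gives $\F(X,r,p+q/\lambda)<a$. The proof for $\F_{init}$ is identical.
\end{proof}

Let $\DM u(X)$ be the set of $p\in\R^n$ such that
$$u(X')\le u(X)+p\cdot(X'-X)+o(|X'-X|)\quad\text{as $X'\to X$ in the stratum of $X$.}$$
Its elements are the gradients $D\varphi(X)$ of the $C^1$-functions $\varphi$ such that $u-\varphi$, restricted to this stratum, has a local maximum at $X$. Formula \eqref{eq:dual} suggests the following definition.

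\begin{definition}\label{def:strict}\emph{--- Strict subsolutions.}\\
Let $\eta>0$. A locally bounded u.s.c.\ function $u$ on an open set $U\subset\OO$ is an $\eta$-strict subsolution if, for all $X\in U$ and $p\in\DM u(X)$, there is $P$ such that
$$P-p\in T_X^\perp\qquad\text{and}\qquad\G(X,u(X),P)\le-\eta\;.$$
We call $P$ a lift of $p$. We say that $u$ is a strict subsolution if it is $\eta$-strict for some $\eta>0$.
\end{definition}

This notion is invariant under $C^1$ changes of coordinates, because $T_X^\perp$ is the set of covectors which vanish on $T_X$. A \emph{supersolution} in $U$ is an l.s.c.\ function which satisfies $\G\ge0$ in $U$ in the usual viscosity sense.

\subsection{Regularity of subsolutions}

The two lemmas of this subsection are standard; for the first one, compare \cite[Section 2.4]{BC}.

\begin{lemma}\label{lem:regular}\emph{--- Ishii subsolutions are regular.}\\
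A locally bounded u.s.c.\ viscosity subsolution $u$ of $\G_*\le0$ in $\OO$ is regular.
\end{lemma}

\begin{proof}
We work in the chart at a point of $\Man k$, $k<n$. It is enough to show that, for every unit vector $e=(0,e_z)$, the value $u(0)$ is the upper limit of $u$ at $0$ from $\{e\cdot X>0\}$. Otherwise $u\le u(0)-\gamma$ on $\overline B_\rho\cap\{e\cdot X>0\}$ for some $\gamma,\rho>0$.

Let $R>0$ bound $|u|$ on $\overline B_\rho$ and let $A:=3R/\rho^2$. For $\lambda>0$, let $X_\lambda$ maximize
$$\Phi(X):=u(X)-A|X|^2+\lambda\,e\cdot X$$
on $\overline B_\rho\cap\{e\cdot X\le0\}$. Since $\Phi(X_\lambda)\ge u(0)$, we have $|X_\lambda|<\rho$. Moreover $\Phi<u(0)$ where $0<e\cdot X<\gamma/\lambda$, so $X_\lambda$ is an unconstrained local maximum point. Hence $\G_*(X_\lambda,u(X_\lambda),p)\le0$ with $p=2AX_\lambda-\lambda e$. By \NC, used with $R+1$, this gives $|p|\le C(1+2A\rho)$, which is false for large $\lambda$.
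\end{proof}

\begin{lemma}\label{lem:lip}\emph{--- Lipschitz continuity across a stratum.}\\
In the chart at a point of $\Man k$, $k<n$, let $u$ be bounded and regular in $B_\rho$. Assume that $|D\varphi(X)|\le L$ whenever $\varphi$ is $C^1$ and $u-\varphi$ has a local maximum at $X\in B_\rho\setminus\Man k$. Then $u$ is $L$-Lipschitz in $B_\rho$.
\end{lemma}

\begin{proof}
Let $\overline B(X,2\tau)\subset B_\rho\setminus\Man k$ and $L'>L$. Take a convex $C^1$-function $\zeta$ on $[0,2\tau)$ which equals $L's$ for $s\le\tau$ and tends to $+\infty$ at $2\tau$. Since $\zeta'>L$, the maximum of $u-\zeta(|\cdot-X|)$ can only be attained at $X$. Thus $u(X')\le u(X)+L'|X'-X|$ for $|X'-X|\le\tau$, and $u$ is locally $L$-Lipschitz in $B_\rho\setminus\Man k$.

The components of $B_\rho\setminus\Man k$ are two half-balls if $k=n-1$, and there is only one otherwise. In a component, two points are joined by polygonal lines of length arbitrarily close to their distance, so $u$ is $L$-Lipschitz there. By regularity, its continuous extension from each component coincides with $u$ on $\Man k\cap B_\rho$. The result follows.
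\end{proof}

\subsection{Regularization of subsolutions}

We use the tangential sup-convolution of \cite[Section 2.4]{BC}, with a logarithm in place of the small power used there. This makes the error term uniformly small.

\begin{lemma}\label{lem:sup}\emph{--- Tangential regularization.}\\
Let $u$ be a regular $\eta$-strict subsolution near $\bar X\in\Man k$. In the chart at $\bar X$, there are $\rho>0$ and, for small $\e>0$, bounded regular $(\eta/2)$-strict subsolutions $u_\e$ in $B_\rho$ which decrease to $u$ as $\e\downarrow0$. Each $u_\e$ is Lipschitz in $y$, uniformly in $z$.
\end{lemma}

\begin{proof}
Choose $\rho$ so that $\{|y|\le2\rho,\ |z|\le2\rho\}$ lies in the chart and in the domain of $u$. Let $R$ bound $|u|$ on this set, let $C,m$ be given by \HG, and put $\kappa:=\eta/(8C^2)$. For $(y,z)\in B_\rho$ we define
$$u_\e(y,z):=\max_{|y'|\le2\rho}\big\{u(y',z)-\psi(y-y')\big\}\;,\qquad \psi(\xi):=\kappa\log\Big(1+\frac{|\xi|^2}{\e^2}\Big)\;.$$
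Notice that $|D\psi|\le\kappa/\e$ and $|\xi|\,|D\psi(\xi)|\le2\kappa$. The function $u_\e$ is u.s.c., $(\kappa/\e)$-Lipschitz in $y$, and $u\le u_\e\le R$. A maximizer $y'$ satisfies $\psi(y-y')\le2R$, hence $|y-y'|\le\e\exp(R/\kappa)$. It follows that $u_\e\downarrow u$, and that $|y'|<2\rho$ if $\e$ is small.

Fix $X=(y,z)\in B_\rho$ and a maximizer $y'$, and set $X':=(y',z)$. For small $h\in\R^n$,
$$u_\e(X+h)-u_\e(X)\ge u(X'+h)-u(X')\;,$$
and the points $X+h$, $X'+h$ lie in the same stratum. Therefore the regularity of $u$ at $X'$ gives that of $u_\e$ at $X$, and $\DM u_\e(X)\subset\DM u(X')$.

Let $p\in\DM u_\e(X)$. The smooth function $u(X')-\psi(\cdot-y')$ touches $u_\e(\cdot,z)$ from below at $y$, so $p_y=-D\psi(y-y')$. Let $P$ be a lift of $p$ for $u$ at $X'$. Since $T_{X'}=T_X\supset\R^k\times\{0\}$, we have $P-p\in T_X^\perp$ and $P_y=p_y$. By \NC,
$$|y-y'|\,|P|\le C\big(|y-y'|+2\kappa\big)\;.$$
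Using $u_\e(X)\le u(X')$ and then \TC, we obtain
$$\G(X,u_\e(X),P)\le\G(X,u(X'),P)\le-\eta+2\kappa C^2+C^2|y-y'|+m(|y-y'|)\;.$$
As $2\kappa C^2=\eta/4$, the right-hand side is at most $-\eta/2$ for small $\e$, uniformly in $X$.
\end{proof}

\subsection{The truncation lemma}

We now come to the main step.

\begin{lemma}\label{lem:trunc}\emph{--- Making a subsolution classical near a stratum.}\\
Let $u$ be a Lipschitz $\eta$-strict subsolution near $\bar X\in\Man k$. In the chart at $\bar X$, there is $\rho>0$ such that, for every $\delta>0$, some Lipschitz $(\eta/2)$-strict subsolution $w$ in $B_\rho$ has the following properties:
\begin{enumerate}
\item[$(i)$] $u-4\delta\le w\le u$;
\item[$(ii)$] in a neighborhood of $\Man k\cap B_\rho$, the function $w$ is $C^1$ and $\G(X,w,Dw)\le-\eta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} \emph{A convex set of admissible gradients.} Let $g(y):=u(y,0)$. By Rademacher's theorem, $g$ is differentiable at almost every $y$ near $0$. At such a point, $(Dg(y),0)\in\DM u(y,0)$ has a lift $P(y)$, whose first component is $Dg(y)$. By \NC, these lifts are bounded by a constant $L$. (If $k=0$, there is just one point $y$, and we take one lift.) The set
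$$\KK:=\big\{P\in\R^n:\ |P|\le L\;,\ \G(0,u(0),P)\le-3\eta/4\big\}$$
is compact and convex. If $\rho$ is small enough, then
\begin{align}
&P(y)\in\KK&&\text{for almost every }|y|\le\rho\;,\label{eq:K1}\\
&\G(X,u(X),P)\le-\eta/2&&\text{for all }X\in B_\rho\text{ and }P\in\KK\;.\label{eq:K2}
\end{align}
Indeed, $u$ is continuous, so \eqref{eq:K1} follows from \TC\ and the Lipschitz continuity of $\G$ in $r$, while \eqref{eq:K2} follows from the upper semicontinuity of $\G$ and the compactness of $\KK$.

\smallskip\noindent
\textbf{(b)} \emph{A smooth function with almost the same trace.} Let $\sigma(h):=\max_{P\in\KK}P\cdot h$. By \eqref{eq:K1}, we have $Dg\cdot\xi\le\sigma(\xi,0)$ almost everywhere, for all $\xi\in\R^k$. Integrating along almost every segment and using the continuity of $g$, we get
$$g(y)-g(y')\le\sigma(y-y',0)\qquad\text{for }|y|,|y'|\le\rho\;.$$
Hence the function defined on $\R^n$ by
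$$\bar g(y,z):=\min_{|y'|\le\rho}\big\{g(y')+\sigma(y-y',z)\big\}$$
equals $u$ on $\Man k\cap B_\rho$. Since $\sigma$ is subadditive, $\bar g(X+h)-\bar g(X)\le\sigma(h)$ for all $X,h$; in particular $\bar g$ is Lipschitz. A mollification $\phi$ of $\bar g$ satisfies the same inequality, so $D\phi\cdot h\le\sigma(h)$ for all $h$. As $\KK$ is closed and convex, a fine enough mollification satisfies
\begin{equation}\label{eq:phi}
D\phi\in\KK\ \text{ in }\R^n\;,\qquad |u-\phi|<\delta\ \text{ on }\Man k\cap B_\rho\;.
\end{equation}

\smallskip\noindent
\textbf{(c)} \emph{Truncation.} Take $\theta\in C^1(\R)$ such that $0\le\theta'\le1$, $\theta'=0$ on $[-\delta,\delta]$, $\theta'=1$ outside $[-2\delta,2\delta]$ and $\theta(-2\delta)=-2\delta$. We set
$$w:=\phi+\theta(u-\phi)\;.$$
This function is Lipschitz, and $(i)$ holds because $s-4\delta\le\theta(s)\le s$. The open set $\{|u-\phi|<\delta\}$ contains $\Man k\cap B_\rho$, and $w=\phi+\theta(0)$ on it. So $(ii)$ follows from \eqref{eq:K2}, \eqref{eq:phi} and $w\le u$.

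It remains to find a lift of each $p\in\DM w(X)$, for $X$ in any stratum of $B_\rho$. Put $\lambda:=\theta'\big(u(X)-\phi(X)\big)\in[0,1]$. Since $u$ is Lipschitz,
$$w(X+h)-w(X)=\lambda\big(u(X+h)-u(X)\big)+(1-\lambda)D\phi(X)\cdot h+o(|h|)\;.$$
If $\lambda=0$, this gives $D\phi(X)-p\in T_X^\perp$, and we take $P:=D\phi(X)$. If $\lambda>0$, it gives $p=\lambda p'+(1-\lambda)D\phi(X)$ with $p'\in\DM u(X)$. We then take
$$P:=\lambda P'+(1-\lambda)D\phi(X)\;,$$
where $P'$ is a lift of $p'$. In both cases $P-p\in T_X^\perp$. By monotonicity, quasi-convexity and \eqref{eq:K2},
$$\G(X,w(X),P)\le\G(X,u(X),P)\le-\eta/2\;.$$
\end{proof}

\section{The local comparison result}\label{sec:local}

\begin{theorem}\label{thm:local}\emph{--- Local comparison.}\\
Assume \HG. If $u$ is a regular strict subsolution and $v$ is a supersolution in an open set $U\subset\OO$, then $u-v$ has no positive local maximum in $U$.
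\end{theorem}

\begin{proof}
Call $(u,v,\bar X)$ a \emph{bad triple} if, in some neighborhood of $\bar X$, $u$ is a regular strict subsolution, $v$ is a supersolution, and $u-v$ has a positive maximum at $\bar X$. Suppose that bad triples exist. Among all of them, choose one for which the dimension $k$ of the stratum containing $\bar X$ is \emph{largest}.

\medskip\noindent
\textbf{Step 1:} \emph{Perturbing a bad triple} -- Consider any bad triple $(u,v,\bar X)$ with $\bar X\in\Man k$, in the chart at $\bar X$. Since $\G$ is Lipschitz in $(r,p)$, the function $u-|X|^2$ is still a regular strict subsolution near $0$. So we may assume that the maximum is strict.

Let $u_i$ be regular strict subsolutions in a fixed neighborhood of $0$, which converge to $u$ either uniformly or decreasingly. For a small $\tau>0$, upper semicontinuity and compactness give
$$\lim_i\,\max_{\partial B_\tau}(u_i-v)=\max_{\partial B_\tau}(u-v)<(u-v)(0)=\lim_i\,(u_i-v)(0)\;.$$
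For large $i$, the maximum of $u_i-v$ on $\overline B_\tau$ is therefore positive and attained at an interior point $X_i$. Thus $(u_i,v,X_i)$ is a bad triple. The chart meets no stratum of dimension less than $k$, so the maximality of $k$ forces $X_i\in\Man k$.

\medskip\noindent
\textbf{Step 2:} \emph{Reduction to a Lipschitz subsolution} -- We apply Step 1 to the functions of Lemma~\ref{lem:sup}. For some small $\e$, now fixed, we get a bad triple $(u_\e,v,X_\e)$ with $X_\e\in\Man k\cap B_\rho$. Let $\ell$ be the Lipschitz constant of $u_\e$ in $y$. We claim that $u_\e$ is Lipschitz in $B_\rho$.

If $k=n$, there is nothing to prove. If $k<n$, we check the hypothesis of Lemma~\ref{lem:lip} by viewing test-functions as supersolutions, as in \cite[Section 19.5]{BC}. Let $C$ be the constant in \NC\ for $R:=\sup|u_\e|+2$. Suppose that $u_\e-\varphi$ has a local maximum at $X\in B_\rho\setminus\Man k$, with $\varphi\in C^1$. Then $|D_y\varphi(X)|\le\ell$. Adding a constant to $\varphi$, we may assume that $(u_\e-\varphi)(X)=1$.

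If $|D\varphi(X)|>C(1+\ell)$, then $|D\varphi|>C(1+|D_y\varphi|)$ and $|\varphi|\le R$ near $X$. By \NC, $\varphi$ is a supersolution there. Hence $(u_\e,\varphi,X)$ is a bad triple on a stratum of dimension larger than $k$, which is impossible. So $|D\varphi(X)|\le C(1+\ell)$, and Lemma~\ref{lem:lip} proves the claim.

\medskip\noindent
\textbf{Step 3:} \emph{Getting a contradiction} -- After renaming, we have a bad triple $(u,v,\bar X)$ with $\bar X\in\Man k$ and $u$ Lipschitz near $\bar X$. We make the maximum strict and apply Step 1 to the functions of Lemma~\ref{lem:trunc}, which converge uniformly to $u$ as $\delta\to0$. This yields a bad triple $(w,v,X)$ with $X\in\Man k\cap B_\rho$.

Now $w$ is $C^1$ near $X$, the function $v-w$ has a local minimum at $X$, and $v(X)<w(X)$. Therefore
$$0\le\G(X,v(X),Dw(X))\le\G(X,w(X),Dw(X))<0\;,$$
a contradiction.
\end{proof}

\section{The comparison result}\label{sec:global}

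\begin{theorem}\label{thm:main}\emph{--- The Barles--Chasseigne comparison result.}\\
Assume \HSF. Let $v$ be a bounded supersolution, and let $u$ be either
\begin{enumerate}
\item[$(i)$] a bounded regular weak subsolution, or
\item[$(ii)$] a bounded strong subsolution.
\end{enumerate}
Then $u\le v$ in $\R^N\times[0,T_f)$.
\end{theorem}

\begin{proof}
The first three steps are the usual reductions, along the lines of \cite[Sections 4.1 and 19.4]{BC}.

\medskip\noindent
\textbf{Step 1:} \emph{Monotonicity and regularity} -- Let $K':=K+1$. We multiply $u$ and $v$ by $e^{-K't}$ and replace each $(b,c,l)\in\BCL(x,t)$ by $(b,\,c-K'b^t,\,e^{-K't}l)$. If $\tilde\varphi=e^{-K't}\varphi$, then
$$-b\cdot D\tilde\varphi+(c-K'b^t)\tilde\varphi-e^{-K't}l=e^{-K't}\big(-b\cdot D\varphi+c\varphi-l\big)\;,$$
so all the notions of Definition~\ref{def:sol} are preserved. The dynamics and $\BCL_{init}$ are unchanged, and \HSF\ still holds, with new constants and moduli. Since $c-K'b^t\ge\max(c,-b^t)$, the new triples satisfy
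\begin{equation}\label{eq:c0}
c\ge0\;,\qquad \max(c,l)\ge c_0:=\underline c\,e^{-K'T_f}\;.
\end{equation}
By Lemma~\ref{lem:dual}, both $\F$ and $\F_{init}$ now satisfy \HG. By Lemma~\ref{lem:regular}, case $(ii)$ reduces to case $(i)$.

\medskip\noindent
\textbf{Step 2:} \emph{The supersolution at $t=0$} -- We show that $v(\cdot,0)$ is a supersolution of $\F_{init}\ge0$. Let $\bar x$ be a local minimum point of $v(\cdot,0)-\varphi$, which we may assume to be strict. The function $v(x,t)-\varphi(x)+t/\e$ has local minimum points $X_\e=(x_\e,t_\e)\to(\bar x,0)$, with $v(X_\e)\to v(\bar x,0)$. Hence there are $(b_\e,c_\e,l_\e)\in\BCL(X_\e)$ such that
$$-b^x_\e\cdot D\varphi(x_\e)+c_\e v(X_\e)-l_\e\ge-b^t_\e/\e\ge0\;.$$
The left-hand side is bounded, so $b^t_\e\to0$. Any limit point of $(b^x_\e,c_\e,l_\e)$ thus belongs to $\BCL_{init}(\bar x)$, and $\F_{init}(\bar x,v(\bar x,0),D\varphi(\bar x))\ge0$.

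\medskip\noindent
\textbf{Step 3:} \emph{Strict subsolutions} -- Let
$$\chi(x,t):=-1-\frac M{c_0}-\frac{c_0}{2M}\,(1+|x|^2)^{1/2}-\frac1{T_f-t}\;.$$
For every $(b,c,l)\in\BCL(x,t)$, we have $-b\cdot D\chi\le c_0/2$ because $b^t\le0$, and $c\chi-l\le-c_0$ by \eqref{eq:c0}. So $\F(X,\chi,D\chi)\le-c_0/2$ in $\R^N\times[0,T_f)$. In particular $\F_{init}(x,\chi,D_x\chi)\le-c_0/2$ at $t=0$.

For $0<\mu<1$, put $u_\mu:=(1-\mu)u+\mu\chi$. If $X\in\Man k$ and $p\in\DM u_\mu(X)$, then $p=(1-\mu)p'+\mu D\chi(X)$ with $p'\in\DM u(X)$. Since $\F^k$ is convex in $(r,p)$ and $\F^k\le\F$,
$$\F^k(X,u_\mu(X),p)\le-\mu c_0/2\;.$$
By \eqref{eq:dual}, $u_\mu$ is a regular $(\mu c_0/4)$-strict subsolution for $\F$, in the sense of Definition~\ref{def:strict}. In the same way, $u_\mu(\cdot,0)$ is a regular strict subsolution for $\F_{init}$.

\medskip\noindent
\textbf{Step 4:} \emph{Conclusion} -- The function $u_\mu-v$ is u.s.c.\ and tends to $-\infty$ as $|x|\to\infty$ or $t\to T_f$, uniformly in the other variable. If it is positive somewhere, it attains a positive maximum at a point $(\bar x,\bar t)\in\R^N\times[0,T_f)$. Theorem~\ref{thm:local} with $\G=\F$ excludes $\bar t>0$. Theorem~\ref{thm:local} with $\G=\F_{init}$, applied to $u_\mu(\cdot,0)$ and $v(\cdot,0)$, excludes $\bar t=0$. Hence $u_\mu\le v$, and we let $\mu\to0$.
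\end{proof}

\section{Further discussions and open problems}

\noindent\textbf{(a)} \emph{Quasi-convex equations.} Theorem~\ref{thm:local} does not require $\G$ to come from a control problem. For example, let $\OO$ be bounded and let $\G(X,r,p)=r+H(X,p)$ satisfy \HG. Define the tangential Hamiltonians by the right-hand side of \eqref{eq:dual}. If $u$ is regular and satisfies the tangential inequalities, then $u-2\eta$ is an $\eta$-strict subsolution for every $\eta>0$. So $u\le v$ in $\OO$ for every supersolution $v$, provided that $u-v$ is u.s.c.\ on $\overline\OO$ and nonpositive on $\partial\OO$.

\medskip
\noindent\textbf{(b)} \emph{Non-convex equations.} Quasi-convexity is used only in Lemma~\ref{lem:trunc}, but it is needed there with respect to the whole gradient. For $p_t+H(x,t,p_x)$, this amounts to the convexity of $H$ in $p_x$. The question of general non-convex stratified equations, also raised in \cite{BC}, is therefore not settled by this method.

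\end{document}
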